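\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{note}{Note}
\newcommand{\1}{\mathbf{1}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\hX}{\hat{X}}

\begin{document}
\title{Successive Refinement with Cribbing Decoders:\\ A Single-Block Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Asnani, Permuter and Weissman found the rate regions of successive refinement when the second decoder observes a deterministic function of the first decoder's output, non-causally, strictly causally or causally. We give a short, self-contained proof of all these regions with one code. The second decoder holds a tree with independent random labels, follows the branch given by its observations, and reads off the labels. There is no binning, no block Markov structure and no index to decode. The analysis consists of one conditional expectation, Jensen's inequality and the law of large numbers. The non-causal region needs no code of its own, because it equals the causal one. The same computation gives the capacity regions of the dual multiple access channel.
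\end{abstract}

\section{Introduction}
\label{sec:intro}
A terminal \textit{cribs} when it overhears the symbols that another terminal produces. The notion comes from the work of Willems and van der Meulen \cite{WvdM} on the multiple access channel (MAC). Asnani, Permuter and Weissman \cite{APW} brought it to the successive refinement problem of Equitz and Cover \cite{EC}. In their model, Decoder 1 receives a common and a private description of a source. Decoder 2 receives the common description and cribs a function $g$ of the symbols of Decoder 1. Their main result, Theorems 1--6 of \cite{APW}, gives the rate region for each of three timings of the crib.

The proof in \cite{APW} hides an index in the output of Decoder 1, which Decoder 2 must recover. For non-causal cribbing this is done with a doubly binned superposition codebook. For the other two timings, such codebooks are chained over many blocks, each block carrying the index needed in the next. A general $g$ requires a further codebook layer. The chaining comes from Cuff and Zhao \cite{CZ}, who treated perfect cribbing with no common rate and unlimited private rate, following the block strategies of Gossner, Hern\'andez and Neyman \cite{GHN}. Kopetz, Permuter and Shamai \cite{KPS} extended the model by a conferencing link. In channel coding, Kolte, \"Ozg\"ur and Permuter \cite{KOP} observed that a cribbing terminal need not decode, and may forward a bin index of what it hears. Their scheme is the closest in spirit to ours, but it retains binning, rate splitting, multiple blocks and backward decoding.

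This paper simplifies the proof in two ways.
\begin{enumerate}
\item \textit{One code in one block}: We draw the strategy of Decoder 2 at random first, and obtain each codeword by running that strategy. Decoder 2 then agrees with every codeword by construction, so it has no error event. Codewords that share a strategy are dependent, and Lemma \ref{lem:overlap} bounds this dependence in a few lines. No typical sets, covering lemmas or packing lemmas are used.
\item \textit{Two timings instead of three}: One choice of the auxiliary variable turns the causal formula into the non-causal one. This removes both the non-causal code and the causal converse.
\end{enumerate}

The tools are known. Weighting codewords by their likelihood and applying Jensen's inequality is the technique of Yassaee, Aref and Gohari \cite{YAG}. Classifying paths by where they leave a given path is standard for tree codes \cite{Jel} and branching processes \cite{LPP}. The auxiliary variable in 2) is a Shannon strategy \cite{Sha}, built as in the functional representation lemma \cite[Appendix B]{EK}. For the MAC with perfect cribbing, the equality of the causal and non-causal regions goes back to \cite{WvdM}. Our converses are condensed forms of those in \cite{APW,CZ}. What is new, to our knowledge, is the use of one random tree indexed by the crib in place of the binning and block Markov constructions.

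Section \ref{sec:problem} states the result and Section \ref{sec:proof} contains its entire proof. Section \ref{sec:special} looks at special cases, Section \ref{sec:dual} treats the dual MAC, and Section \ref{sec:conclusion} concludes.

\section{Problem Definitions and Main Results}
\label{sec:problem}
All alphabets are finite, rates are nonnegative, and logarithms are to base 2. We write $x^i=(x_1,\dots,x_i)$, with $x^0$ the empty string, $[M]=\{1,\dots,M\}$ and $t^+=\max(t,0)$. The source $X^n$ is i.i.d.\ $\sim P_X$, and we discard source letters of probability zero. We are given a cribbing function $g:\hat{\mathcal X}_1\to\mathcal Z$ and distortion measures $d_r:\mathcal X\times\hat{\mathcal X}_r\to[0,\infty)$, $r=1,2$, extended to sequences by averaging. Throughout, $Z=g(\hX_1)$ and $Z_i=g(\hX_{1,i})$.

\begin{definition}
\label{def:code}
Put $M_0=\lfloor2^{nR_0}\rfloor$ and $M_1=\lfloor2^{nR_1}\rfloor$. In a code of length $n$ and rates $(R_0,R_1)$,
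\begin{enumerate}
\item the encoder maps $X^n$ to $(T_0,T_1)\in[M_0]\times[M_1]$;
\item Decoder 1 maps $(T_0,T_1)$ to $\hX_1^n$;
\item Decoder 2 computes $\hX_{2,i}$ from $(T_0,Z^n)$, $(T_0,Z^{i-1})$ or $(T_0,Z^i)$, according as cribbing is non-causal (nc), strictly causal (sc) or causal (c).
\end{enumerate}
\end{definition}

\begin{definition}
\label{def:region}
A tuple $(R_0,R_1,D_1,D_2)$ is achievable if for every $\epsilon>0$ some code of rates $(R_0,R_1)$ has $\E[d_r(X^n,\hX_r^n)]\le D_r+\epsilon$ for $r=1,2$. For fixed $(D_1,D_2)$, the rate region consists of the pairs $(R_0,R_1)$ for which the tuple lies in the closure of the achievable set. We denote it by $\mathcal R^{nc}$, $\mathcal R^{sc}$ or $\mathcal R^{c}$.
\end{definition}

Let $\mathcal S^{nc}$, $\mathcal S^{sc}$ and $\mathcal S^{c}$ be the sets of rate pairs that satisfy the corresponding row of Table \ref{tab:main} for some p.m.f.\ with marginal $P_X$ and with $\E[d_r(X,\hX_r)]\le D_r$, $r=1,2$. These sets are closed, since the p.m.f.\ ranges over a compact set.

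\begin{table}[h!]
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|l|c|c|c|}
\hline
 & $R_0+R_1\ge$ & $R_0\ge$ & p.m.f.\\ \hline
$\mathcal S^{nc}$ & $I(X;\hX_1,\hX_2)$ & $\{I(X;Z,\hX_2)-H(Z)\}^+$ & $P_{X,\hX_1,\hX_2}$\\ \hline
$\mathcal S^{sc}$ & $I(X;\hX_1,\hX_2)$ & $\{I(X;Z,\hX_2)-H(Z|\hX_2)\}^+$ & $P_{X,\hX_1,\hX_2}$\\ \hline
$\mathcal S^{c}$ & $I(X;\hX_1,U)$ & $\{I(X;Z,U)-H(Z|U)\}^+$ & $P_{X,\hX_1,U}$, \ $\hX_2=f(U,Z)$, \ $|\mathcal U|\le|\mathcal X||\hat{\mathcal X}_1|+4$\\ \hline
\end{tabular}
\medskip
\caption{The single-letter regions}
\label{tab:main}
\end{table}

\begin{theorem}[Theorems 1--6 of \cite{APW}]
\label{thm:main}
For every $g$ and every $(D_1,D_2)$,
\[
\mathcal R^{nc}=\mathcal S^{nc},\qquad \mathcal R^{sc}=\mathcal S^{sc},\qquad \mathcal R^{c}=\mathcal S^{c}.
\]
\end{theorem}

\begin{note}
The proof also shows that $\mathcal R^c=\mathcal R^{nc}$ and that $|\mathcal U|\le|\mathcal X|+4$ suffices. Theorem numbers refer to the arXiv version of \cite{APW}. The arguments of $f$ are those in Theorems 5 and 6 there; the summary table of that paper lists them differently.
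\end{note}

\section{Successive Refinement with Cribbing Decoders}
\label{sec:proof}
We construct a code for causal and strictly causal cribbing, prove converses for non-causal and strictly causal cribbing, and finish by showing that $\mathcal S^{nc}\subseteq\mathcal S^c$.

\subsection{Achievability}
\label{sec:ach}
Fix a p.m.f.\ $P$ of $(X,\hX_1,U)$ and a function $f$ such that $\hX_1$ and $\hX_2=f(U,Z)$ meet the distortion constraints. We use the letter $a$ for values of $\hX_1$. Put
\begin{equation}
\label{eq:ab}
\alpha=I(X;\hX_1,U),\qquad \beta=I(X;Z,U)-H(Z|U)=H(X)-H(X,Z|U).
\end{equation}
We show that all rates with $R_0+R_1>\alpha$ and $R_0>\beta^+$ are achievable.

\begin{itemize}
\item \textit{Codebook Generation}: View the strings over $\mathcal Z$ of length less than $n$ as the nodes of a tree. For each $j\in[M_0]$, give every node $s$ an independent label $\phi_j(s)\sim P_U$. Given the labels, take $M_1$ independent walks down each tree $j$, by the rule
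\begin{equation}
\label{eq:walk}
U_i=\phi_j(Z^{i-1}),\qquad A_i\sim P_{\hX_1|U}(\cdot|U_i),\qquad Z_i=g(A_i),\qquad i=1,\dots,n.
\end{equation}
Walk $l$ on tree $j$ yields the codeword $C_{jl}=(U^n,A^n)$. A walk reads a new label at every step, so the letters $(U_i,A_i)$ of any one codeword are i.i.d.\ $\sim P_{U,\hX_1}$. Codewords on different trees are independent.

\item \textit{Decoding}: Given $(j,l)$, Decoder 1 outputs the sequence $A^n$ of $C_{jl}$. Decoder 2 outputs $f(\phi_j(Z^{i-1}),Z_i)$ at time $i$, which by (\ref{eq:walk}) is exactly $f(U_i,Z_i)$. This rule is causal. It is strictly causal if $f$ ignores its second argument.

\item \textit{Encoding}: Call a codeword \textit{good} for $x^n$ if these two output sequences have distortions at most $D_1+\epsilon$ and $D_2+\epsilon$ with respect to $x^n$. The encoder sends the index $(j,l)$ of the first good codeword. If there is none, it fails and sends $(1,1)$.
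\end{itemize}

For a source sequence $x^n$ and a codeword $c=(u^n,a^n)$, with $z_i=g(a_i)$, define
\[
L(x^n,c)=\prod_{i=1}^n\frac{P(x_i|u_i,a_i)}{P(x_i)},\qquad
\Lambda(x^n,c)=\kappa\sum_{k=1}^{n}\prod_{i<k}\frac{P(x_i,z_i|u_i)}{P(x_i)},
\]
where $\kappa=1/\min_xP(x)$. Each factor of $L$ is at most $\kappa$, and has mean 1 when $(u_i,a_i)$ is drawn from $P_{U,\hX_1}$.

\begin{lemma}
\label{lem:overlap}
If $C$ and $C'$ come from two different walks on the same tree, then $\E[L(x^n,C')\,|\,C]\le\Lambda(x^n,C)$ for every $x^n$.
\end{lemma}
\begin{proof}
Condition on $C=(u^n,a^n)$. This fixes the labels of the nodes $z^0,\dots,z^{n-1}$ and leaves all other labels i.i.d.\ $\sim P_U$. Let $K\in[n]$ be the number of nodes that the two walks share. The event $\{K=k\}$ is determined by the first $k$ letters of $C'$. On this event, split the factors of $L(x^n,C')$ into three groups.
\begin{itemize}
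\item For $i>k$, the walk $C'$ reads new labels, since paths in a tree do not rejoin. Given its first $k$ letters, the remaining ones are i.i.d.\ $\sim P_{U,\hX_1}$, so the product of these factors has mean 1.
\item For $i=k$, the factor is at most $\kappa$.
\item For $i<k$, we have $U_i'=u_i$ and $g(A_i')=z_i$. Each string $(a'_1,\dots,a'_{k-1})$ with $g(a_i')=z_i$ for all $i<k$ is drawn with probability $\prod_{i<k}P(a_i'|u_i)$.
\end{itemize}
Therefore
\[
\E\big[L(x^n,C')\1_{\{K=k\}}\,\big|\,C\big]
\le\kappa\prod_{i<k}\ \sum_{a:\,g(a)=z_i}P(a|u_i)\frac{P(x_i|u_i,a)}{P(x_i)}
=\kappa\prod_{i<k}\frac{P(x_i,z_i|u_i)}{P(x_i)}.
\]
Summing over $k$ proves the lemma.
\end{proof}

\textit{Distortion Analysis}: Fix $x^n$. Let $L_{jl}=L(x^n,C_{jl})$ and $S=\sum_{j,l}L_{jl}$, and let $G_{jl}$ be the indicator that $C_{jl}$ is good. Write $C,L,\Lambda,G$ for the quantities belonging to the index $(1,1)$. Given $C$, a codeword on another tree contributes 1 to the mean of $S$, so Lemma \ref{lem:overlap} gives
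\begin{equation}
\label{eq:key}
\E[S\,|\,C]\le L+(M_1-1)\Lambda+(M_0-1)M_1.
\end{equation}
With the convention $0/0=0$,
\[
\Pr\{\text{some codeword is good}\}
\stackrel{(a)}{\ge}\E\bigg[\sum_{j,l}\frac{G_{jl}L_{jl}}{S}\bigg]
\stackrel{(b)}{=}M_0M_1\,\E\bigg[\frac{GL}{S}\bigg]
\stackrel{(c)}{\ge}\E\bigg[\frac{M_0M_1\,GL}{L+M_1\Lambda+M_0M_1}\bigg].
\]
Here (a) holds because the sum is at most 1 and vanishes if no codeword is good, (b) is by symmetry, and (c) is Jensen's inequality for $1/S$ given $C$, together with (\ref{eq:key}).

Now average over the source. Since $P(x^n)P(c)L(x^n,c)=P(x^n,c)$, we obtain
\begin{equation}
\label{eq:oneshot}
\Pr\{\text{the encoder succeeds}\}\ge\E_P\bigg[\frac{G}{1+\Lambda/M_0+L/(M_0M_1)}\bigg],
\end{equation}
where under $\E_P$ the triples $(X_i,A_i,U_i)$ are i.i.d.\ $\sim P$.

Regard these triples as the start of one infinite sequence. By the strong law of large numbers, almost surely $G=1$ for all large $n$, and
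\begin{equation}
\label{eq:growth}
\lim_{n\to\infty}\frac1n\log L=\alpha,\qquad \limsup_{n\to\infty}\frac1n\log\Lambda\le\beta^+.
\end{equation}
To see the second statement, note that $\log\frac{P(X,Z|U)}{P(X)}$ has mean $\beta$ by (\ref{eq:ab}). So for any $\rho>\beta^+$ there is almost surely a finite $B$ such that, for all $k$, the $k$th product in $\Lambda$ is at most $B2^{k\rho}$. Then $\Lambda\le\kappa Bn2^{n\rho}$.

As $R_0>\beta^+$ and $R_0+R_1>\alpha$, the ratio in (\ref{eq:oneshot}) tends to 1 almost surely. By bounded convergence, so does its mean. Hence there are fixed codebooks whose failure probability tends to 0, and their expected distortions are at most $D_r+\epsilon+o(1)$, because $d_r$ is bounded. Taking closures gives $\mathcal S^c\subseteq\mathcal R^c$. The choice $U=\hX_2$, $f(u,z)=u$ gives $\mathcal S^{sc}\subseteq\mathcal R^{sc}$.

\subsection{Converse}
\label{sec:conv}
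Take any code. Let $Q$ be uniform on $[n]$ and independent of the source, and put $(X,\hX_1,\hX_2)=(X_Q,\hX_{1,Q},\hX_{2,Q})$. Then $X\sim P_X$, and $\E[d_r(X,\hX_r)]$ are the distortions of the code. We use the fact that any two sequences satisfy
\[
H(V^n|W^n)\le\sum_{i}H(V_i|W_i)\le nH(V_Q|W_Q).
\]
Both reconstructions are functions of $(T_0,T_1)$, so
\[
nH(X)-n(R_0+R_1)\le H(X^n|T_0,T_1)\le H(X^n|\hX_1^n,\hX_2^n)\le nH(X|\hX_1,\hX_2).
\]
This is the bound on $R_0+R_1$. For $R_0$, start from
\[
nH(X)-nR_0\le H(X^n|T_0)=H(X^n,Z^n|T_0).
\]
With non-causal cribbing, $\hX_2^n$ is a function of $(T_0,Z^n)$, so
\[
H(X^n,Z^n|T_0)\le H(Z^n)+H(X^n|Z^n,\hX_2^n)\le nH(Z)+nH(X|Z,\hX_2).
\]
With strictly causal cribbing, $\hX_{2,i}$ is a function of $(T_0,Z^{i-1})$, so
\[
H(X^n,Z^n|T_0)\le\sum_iH(X_i,Z_i|T_0,Z^{i-1})\le\sum_iH(X_i,Z_i|\hX_{2,i})\le nH(Z|\hX_2)+nH(X|Z,\hX_2).
\]
Together with $R_0\ge0$, these are the bounds in Table \ref{tab:main}. Given a point of the rate region, apply them to codes approaching that point and pass to a convergent subsequence of the p.m.f.s. By continuity, $\mathcal R^{nc}\subseteq\mathcal S^{nc}$ and $\mathcal R^{sc}\subseteq\mathcal S^{sc}$. This settles the strictly causal case.

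\subsection{Non-causal and Causal Cribbing}
\label{sec:equal}
Any p.m.f.\ $P_{X,\hX_1,\hX_2}$ can be generated in the following order. Draw a random function $U:\mathcal Z\to\hat{\mathcal X}_2$ with independent values $U(z)\sim P_{\hX_2|Z=z}$, chosen arbitrarily if $P_Z(z)=0$. Draw $Z\sim P_Z$ independently, and set $\hX_2=f(U,Z):=U(Z)$. Finally draw $(X,\hX_1)$ from $P_{X,\hX_1|Z,\hX_2}$.

Here $U$ is independent of $Z$, the pair $(U,Z)$ determines $\hX_2$, and $U-(Z,\hX_2)-(X,\hX_1)$ is a Markov chain. Hence
\begin{equation}
\label{eq:frl}
H(Z|U)=H(Z),\qquad I(X;Z,U)=I(X;Z,\hX_2),\qquad I(X;\hX_1,U)=I(X;\hX_1,\hX_2),
\end{equation}
and the causal bounds for this $U$ are exactly the non-causal bounds.

To bound $|\mathcal U|$, attach to each $u$ the point of $\mathbb R^{|\mathcal X|+3}$ whose coordinates are $P(x|u)$ for all but one $x$, $H(X|\hX_1,U=u)$, $H(X,Z|U=u)$, and $\E[d_r(X,\hX_r)|U=u]$ for $r=1,2$. By Carath\'eodory's theorem, the mean of these points is a convex combination of at most $|\mathcal X|+4$ of them. Use these weights as $P_U$, keeping $P_{X,\hX_1|U}$ and $f$. This preserves $P_X$, both distortions, and both quantities in (\ref{eq:ab}). Thus $\mathcal S^{nc}\subseteq\mathcal S^c$.

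Every causal code is also a non-causal code, so
\begin{equation}
\label{eq:cycle}
\mathcal S^c\subseteq\mathcal R^c\subseteq\mathcal R^{nc}\subseteq\mathcal S^{nc}\subseteq\mathcal S^c.
\end{equation}
The four sets coincide, and Theorem \ref{thm:main} is proved. \hfill$\square$

\section{Special Cases}
\label{sec:special}
\subsection{Perfect Cribbing}
If $g$ is the identity, Theorem \ref{thm:main} gives Theorems 1, 3 and 5 of \cite{APW}. At $R_0=0$, which the code reaches through the closure in Definition \ref{def:region}, the strictly causal condition reads $H(X,\hX_1|\hX_2)\ge H(X)$. This is the constraint of \cite{GHN,CZ}.

\subsection{No Cribbing}
If $g$ is constant, each tree is a single path. The code is then the usual superposition code, and $\beta=I(X;U)$. So the code for cribbing arises from the code for ordinary successive refinement by replacing each first-layer sequence with a tree.

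\section{Dual Channel Coding Setting}
\label{sec:dual}
Inequality (\ref{eq:key}) also solves the dual problem of \cite{APW}. Fix a memoryless MAC $P(y|x_1,x_2)$ and an input p.m.f.\ $P(x_1,x_2)$, and let $Z=g(X_1)$. The messages $T_0\in[M_0]$ and $T_1\in[M_1]$ are independent and uniform. Encoders 1 and 2 have the form of Decoders 1 and 2 in Definition \ref{def:code}, with outputs $X_1^n$ and $X_2^n$. The receiver estimates $(T_0,T_1)$ from $Y^n$.

An error occurs if the estimate is wrong, or if the joint type of $(X_1^n,X_2^n,Y^n)$ is at total variation distance at least $\delta$ from $P$. A rate pair is achievable if, for every $\delta>0$, some sequence of codes has vanishing error probability as $n\to\infty$. The capacity region is the closure of the set of achievable pairs.

\begin{theorem}[Theorem 7 of \cite{APW}]
\label{thm:mac}
The capacity region is given by $R_0+R_1\le I(Y;X_1,X_2)$ and
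\[
R_1\le\begin{cases}
I(Y;X_1|Z,X_2)+H(Z)&\text{for non-causal cribbing,}\\
I(Y;X_1|Z,X_2)+H(Z|X_2)&\text{for strictly causal cribbing,}\\
I(Y;X_1|Z,U)+H(Z|U)&\text{for causal cribbing.}
\end{cases}
\]
In the last case one takes the union over all finite $U$ and functions $f$ such that $X_2=f(U,Z)$, the pair $(X_1,X_2)$ has the given p.m.f., and $U-(X_1,X_2)-Y$ is a Markov chain.
\end{theorem}

The proof is in the Appendix, and uses the same random codebook. The two theorems correspond to two regimes of (\ref{eq:key}). The codebook is a good source code when the last term dominates, and a good channel code when the first term does. In both problems, the cribbing constraint is what makes the middle term negligible.

\section{Conclusion}
\label{sec:conclusion}
A cribbing decoder attains the optimal rates by reading random labels along the branch that it observes. Two codewords on one tree interact only until their walks separate, and summing over the time of separation produces the bound $\{I(X;Z,U)-H(Z|U)\}^+$ on the common rate. This one estimate gives achievability for every cribbing function and all three timings, in both the source coding problem and its dual.

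\appendices
\section{Proof of Theorem \ref{thm:mac}}
\textit{Achievability}: Use the codebook of Section \ref{sec:ach} with $(Y,X_1,X_2)$ in place of $(X,\hX_1,\hX_2)$. The two decoders there serve as the encoders. Outputs with $P(y)=0$ never occur and are discarded. Now
\[
\alpha=I(Y;X_1,U)=I(Y;X_1,X_2),\qquad \alpha-\beta=I(Y;X_1|Z,U)+H(Z|U),
\]
so the causal constraints are equivalent to $R_0+R_1\le\alpha$ and $R_1\le\alpha-\beta^+$.

Let the receiver choose $(j,l)$ with probability $L_{jl}/S$; maximum likelihood decoding does at least as well. By symmetry, Jensen's inequality and (\ref{eq:key}), the average probability of correct decoding is
\[
\sum_{y^n}\E\bigg[P(y^n|C)\frac{L}{S}\bigg]\ge\E_P\bigg[\frac{L}{L+(M_1-1)\Lambda+(M_0-1)M_1}\bigg].
\]
Multiply both rates by a constant slightly less than 1. Then either $M_1=1$ or $R_1<\alpha-\beta^+$, and either $M_0=1$ or $R_0+R_1<\alpha$. By (\ref{eq:growth}) and bounded convergence, the right side tends to 1.

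Averaged over the codebook, $(X_1^n,X_2^n,Y^n)$ is i.i.d.\ $\sim P$, so the probability of a wrong joint type also vanishes. Some sequence of fixed codebooks therefore makes the sum of the two error probabilities vanish. This proves causal achievability, and the choice $U=X_2$, $f(u,z)=u$ proves strictly causal achievability.

\textit{Converse}: Take codes with vanishing error probability, and let $(X_1,X_2,Y)$ be the letters at an independent uniform time. Since the channel is memoryless, $H(Y^n|T_0,T_1)=nH(Y|X_1,X_2)$. Since $X_2^n$ is a function of $(T_0,Z^n)$, we have $H(Y^n|T_0,Z^n)\le nH(Y|Z,X_2)$. Fano's inequality then gives
\begin{align*}
\log(M_0M_1)&\le I(T_0,T_1;Y^n)+o(n)\le nI(Y;X_1,X_2)+o(n),\\
\log M_1&=H(Z^n|T_0)+H(T_1|T_0,Z^n)\\
&\le H(Z^n|T_0)+I(T_1;Y^n|T_0,Z^n)+o(n)\\
&\le H(Z^n|T_0)+nI(Y;X_1|Z,X_2)+o(n).
\end{align*}
The term $H(Z^n|T_0)=\sum_iH(Z_i|T_0,Z^{i-1})$ is at most $nH(Z)$ in general, and at most $nH(Z|X_2)$ with strictly causal cribbing. The p.m.f.\ of $(X_1,X_2,Y)$ is the expected joint type, which is within $\delta+o(1)$ of $P$. Letting $n\to\infty$ and then $\delta\to0$ proves the non-causal and strictly causal converses.

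Finally, the random function $U$ of Section \ref{sec:equal}, taken before its cardinality is reduced, is admissible in Theorem \ref{thm:mac}. By (\ref{eq:frl}) it has $\alpha-\beta=I(Y;X_1|Z,X_2)+H(Z)$. The inclusions (\ref{eq:cycle}) therefore hold for the MAC as well, which settles the causal and non-causal cases. \hfill$\square$

\end{document}
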